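\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of the degree bound for modular rank-two Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hakimoglu-Brown proved, with extensive computer algebra, that the Nahm point of a modular rank-two symmetrizable Nahm
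sum generates a field $K$ of degree at most $24$. We give a proof that can be checked by hand and treats all
symmetrizers alike. It shows more: for arbitrary rational data, $K$ has degree at most $24$ over the field generated
by the first three corrections in the logarithmic radial expansion. We count the poles of the second or third
correction on a level curve of the first. The cases that escape this count are settled by the Nahm equations and
Descartes' rule of signs.
\end{abstract}

\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 11F03; Secondary 14H20, 33D15, 41A60.\\
\textit{Keywords.} Nahm sums, modular functions, Laplace's method, curve branches, Descartes' rule.

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}\label{sec:intro}
A Nahm sum is a $q$-hypergeometric series built from a positive-definite quadratic form, and Nahm's problem
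\cite{Nah,Z} asks when such a series is modular. Zagier \cite{Z} and Vlasenko and Zwegers \cite{VZ} obtained necessary
conditions from the expansion at $q=1$, and Mizuno \cite{Miz} extended the theory to symmetrizable matrices. The
expansion is governed by an algebraic point, the Nahm point. Hakimoglu-Brown \cite{HB} showed that in rank two
modularity bounds the degree of this point by $24$. Most of that proof is a computer-assisted classification of the
curves on which the first four asymptotic conditions hold identically. Here we prove the same bound without
classifying these curves and without a computer.

\paragraph{Setting.} Fix $a,b,d,m,B,C\in\Q$ such that $a$, $d$, $m$ and $\Delta:=ad-mb^2$ are positive, and write
\[
A=\begin{pmatrix}a&b\\ mb&d\end{pmatrix},\qquad \beta=\begin{pmatrix}B\\ C\end{pmatrix},\qquad
F(q)=\sum_{n_1,n_2\ge0}\frac{q^{\frac a2n_1^2+mbn_1n_2+\frac{md}2n_2^2+Bn_1+Cn_2}}{(q;q)_{n_1}(q^m;q^m)_{n_2}}.
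\]
A sum with symmetrizer $\diag(d_1,d_2)$ has the form $F(q^{d_1})$ with $m=d_2/d_1$, so no generality is lost. The
\emph{Nahm point} $P=(x_0,y_0)$ is the unique solution in $(0,1)^2$ of
\begin{equation}\label{eq:nahm}
1-x=x^ay^b,\qquad 1-y=x^{mb}y^d
\end{equation}
(see \cite[Section~2]{Miz}), and $K=\Q(x_0,y_0)$. Throughout, $x,y$ are variables and
\[
X=\frac x{1-x},\qquad Y=\frac y{1-y},\qquad D=(a+X)(d+Y)-mb^2 .
\]
The logarithmic Jacobian of \eqref{eq:nahm} at $P$ is $D(P)>0$. Thus $P$ is an isolated solution of the polynomial
system obtained by raising \eqref{eq:nahm} to a power, and $K$ is a number field.

\paragraph{Formal integrals.} Let $W,g_0,g_1,\dots$ be holomorphic near a nondegenerate critical point
$z_0\in\C^n$ of $W$. Substituting $z=z_0+\sqrt\varepsilon Z$ and taking Gaussian moments term by term defines
\[
\int\exp\Bigl(-\frac W\varepsilon+\sum_{i\ge0}g_i\varepsilon^i\Bigr)\dd z
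=\frac{(2\pi\varepsilon)^{n/2}\,e^{-W(z_0)/\varepsilon+g_0(z_0)}}{\sqrt{\det W''(z_0)}}\,
\exp\sum_{j\ge1}\ell_j\varepsilon^j .
\]
We call $W$ the \emph{phase} and the $\ell_j$ the \emph{corrections}. All integrals below are meant in this sense.
They obey the usual rules: one may differentiate in parameters, translate the variable, and integrate first over any
group of variables whose Hessian is nondegenerate (see \cite[Section~2]{BGRT} or \cite[Section~3]{GSW}).

\paragraph{Radial expansion.} With Bernoulli numbers $\mathsf B_0=1$, $\mathsf B_1=-\frac12,\dots$, let
\begin{equation}\label{eq:psi}
\psi_\varepsilon(\xi)=\exp\Bigl(-\sum_{i\ge0}\frac{\mathsf B_i}{i!}\Li_{2-i}(e^\xi)\,\varepsilon^{i-1}\Bigr),
\qquad\text{so that}\qquad \psi_\varepsilon(\xi+\varepsilon)=(1-e^\xi)\psi_\varepsilon(\xi).
\end{equation}
This is the expansion of $(qe^\xi;q)_\infty$ at $q=e^{-\varepsilon}$. For vectors $\zeta=(\xi,\eta)$ put
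$\langle\zeta,\zeta'\rangle=\xi\xi'+\eta\eta'/m$; the matrix $A$ is self-adjoint for this form. Consider
\begin{equation}\label{eq:I}
\int\exp\Bigl(-\frac{\langle\zeta,A\zeta\rangle}{2\varepsilon}-\frac{\langle u,\zeta\rangle}{\varepsilon}
+\langle\beta,\zeta\rangle\Bigr)\psi_\varepsilon(\xi)\,\psi_{m\varepsilon}(\eta)\,\dd\zeta .
\end{equation}
Given $(x,y)\in(0,1)^2$, the point $\zeta=(\log x,\log y)$ is critical when $u=(\log(1-x),\log(1-y))-A\zeta$. From
now on $\ell_j(x,y)$ denotes the $j$-th correction of \eqref{eq:I} at this critical point. The Hessian is
$\diag(1,\frac1m)\bigl(A+\diag(X,Y)\bigr)$, and $\Li_{-n}(x)\in\Q[X]$ for $n\ge0$. Hence
\begin{equation}\label{eq:ring}
\ell_j\in\Q[X,Y,D^{-1}].
\end{equation}
The Nahm point corresponds to $u=0$. Mizuno's theorem \cite[Thm.~2.1]{Miz}, at the root of unity $1$, states that
there are constants $\Lambda$ and $\omega>0$ with
\begin{equation}\label{eq:radial}
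\log F(e^{-\varepsilon})\sim\frac\Lambda\varepsilon+\log\omega-\frac{1+m}{24}\,\varepsilon
+\sum_{j\ge1}\ell_j(P)\,\varepsilon^j\qquad(\varepsilon\to0^+).
\end{equation}
(The Gaussian variables $x_1,x_2$ of \cite{Miz} are given by
$\zeta=(\log x_0,\log y_0)-\sqrt\varepsilon\,(x_1,mx_2)$. For fractional $m$, apply the theorem to $F(q^{d_1})$.)

\paragraph{Modularity.} Call $q^cF$ \emph{modular} if, as a function of $\tau$ with $q=e^{2\pi i\tau}$, it is
invariant under a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$, up to a multiplier of finite order, and
meromorphic at the cusps. At the cusp $0$ it is then a Laurent series in $e^{-4\pi^2/(N\varepsilon)}$, for some $N$,
with finite principal part. So the asymptotic expansion of its logarithm contains no positive power of $\varepsilon$
(cf.\ \cite[Lemma~3.1]{VZ}), and \eqref{eq:radial} gives
\begin{equation}\label{eq:mod}
\ell_1(P)=c+\tfrac{1+m}{24},\qquad \ell_j(P)=0\quad(j\ge2).
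\end{equation}

\begin{theorem}[Hakimoglu-Brown \cite{HB}]\label{thm:main}
If $c\in\Q$ and $q^cF$ is modular, then $[K:\Q]\le24$.
\end{theorem}

By \eqref{eq:mod} this is a special case of the following statement, in which modularity plays no role.

\begin{theorem}\label{thm:rel}
Let $k=\Q\bigl(\ell_1(P),\ell_2(P),\ell_3(P)\bigr)\subseteq K$. Then $[K:k]\le24$.
\end{theorem}

\paragraph{Scope.} Smaller bounds are known for some symmetrizers: $4$ for $m=1$ \cite{HB2}, and $3$ for integers
$m\equiv2,3,4,5\pmod7$ \cite{HB3}. These results take the bound $24$ as an input, and \cite{HB2} includes the
symmetric case of the argument of \cite{HB}. The present proof can replace that input. It does not replace the
later steps of those papers.

\paragraph{Outline of the proof.}
\begin{enumerate}
\item On $\mathbb P^1\times\mathbb P^1$ the $\ell_j$ have poles only along the conic $D=0$
(Section~\ref{sec:structure}). The conjugates of $P$ lie on a level curve of $\ell_1$ that meets the conic six
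times, and on this curve $\ell_2$ has at most $24$ poles (Section~\ref{sec:first}). This suffices unless $\ell_2$ is
constant on the component through $P$, which cannot happen for $b=0$ (Section~\ref{sec:b0}).
\item If such a component meets the conic outside the grid $\{0,1,\infty\}^2$, then $\ell_3$ has at least one and
at most $18$ poles on it (Sections~\ref{sec:local} and~\ref{sec:count}).
\item If it meets the conic only on the grid, then, apart from a few explicit families, it has bidegree $(1,1)$. The
Nahm equations then leave at most six conjugates of $P$ on it (Section~\ref{sec:grid}).
\end{enumerate}

\paragraph{Relation to earlier work.} Several ideas come from \cite{HB}: the level curve of $\ell_1$, the cubic
\eqref{eq:cubic}, the pole count of Lemma~\ref{lem:count}, the comparison of pole orders per power of $\varepsilon$
in a one-variable integral, the argument for $b=0$, and the use of the irrationality of the roots of the second
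Bernoulli polynomial. Reciprocity (Lemma~\ref{lem:sym}) is verified there by computer for $j\le4$. We derive it from
the Fourier transform of $\psi_\varepsilon$, a form of which is \cite[Thm.~3.4]{GSW}. The polynomials \eqref{eq:l1}
and \eqref{eq:l2} are classical; their phase parts also give the first two conditions for a potential to be
isochronous \cite{Zam}.

The simplification has two sources. First, the Taylor coefficients of the one-variable phase are the successive
derivatives of one function along a vector field, whose zeros are the grid points. This replaces the Newton
polygons, the rank-one eliminations and the fourth correction. Second, we bound the degree of $P$ on the remaining
curves instead of deciding whether they occur. This replaces the enumerations and the separate treatment of $m=1$.

\section{Structure of the corrections}\label{sec:structure}
\subsection{Two symmetries}
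\begin{lemma}\label{lem:sym}
\begin{enumerate}
\item[(a)] \textup{(Exchange.)} If $\ell_j'$ belongs to the parameters $(d,mb,a,\frac1m,\frac Cm,\frac Bm)$, then
$\ell_j(x,y)=m^j\ell'_j(y,x)$.
\item[(b)] \textup{(Reciprocity.)} If $\ell_j^*$ belongs to $(A^{-1},A^{-1}\beta)$, with the same $m$, then
$\ell_j(x,y)-(-1)^j\ell_j^*(1-x,1-y)$ is a rational constant.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), interchange $\xi$ and $\eta$ in \eqref{eq:I} and take $m\varepsilon$ as the small parameter.

For (b), let $J(\xi)=\int e^{\xi\xi^*/\varepsilon}\psi_{-\varepsilon}(\xi^*)\,\dd\xi^*$ for $\xi<0$, expanded at the
critical point $\xi^*=\log(1-e^\xi)$. By \eqref{eq:psi},
\[
J(\xi)-J(\xi+\varepsilon)=\int e^{\xi\xi^*/\varepsilon}\psi_{-\varepsilon}(\xi^*-\varepsilon)\,\dd\xi^*=e^\xi J(\xi).
\]
Thus $J/\psi_\varepsilon$ is invariant under $\xi\mapsto\xi+\varepsilon$. Up to a factor independent of $\xi$ it has
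the form $\exp\sum_{i\ge-1}r_i(\xi)\varepsilon^i$ with real $r_i$, and invariance gives $r_{-1}'=0$, $r_0'=0,\dots$ in
turn. So $J/\psi_\varepsilon$ depends on $\varepsilon$ only.

Up to a factor of this kind we may therefore replace $\psi_\varepsilon(\xi)\psi_{m\varepsilon}(\eta)$ in
\eqref{eq:I} by
$\int e^{\langle\zeta,\zeta^*\rangle/\varepsilon}\psi_{-\varepsilon}(\xi^*)\psi_{-m\varepsilon}(\eta^*)\,\dd\zeta^*$.
The integral over $\zeta$ is now Gaussian. Performing it first leaves
\[
\int\exp\Bigl(\frac{\langle w,A^{-1}w\rangle}{2\varepsilon}\Bigr)\psi_{-\varepsilon}(\xi^*)\,
\psi_{-m\varepsilon}(\eta^*)\,\dd\zeta^*,\qquad w=\zeta^*-u+\varepsilon\beta,
\]
expanded at $\zeta^*=(\log(1-x),\log(1-y))$. This is \eqref{eq:I} for
$(A^{-1},A^{-1}\beta,-A^{-1}u,-\varepsilon)$, multiplied by
$\exp\bigl(\langle u-\varepsilon\beta,A^{-1}(u-\varepsilon\beta)\rangle/2\varepsilon\bigr)$. The last factor adds a
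constant to the first correction and does not affect the others. So the difference in (b) is constant, and it is
rational by \eqref{eq:ring}.
\end{proof}

The transformed data have Nahm points $(y_0,x_0)$ and $(1-x_0,1-y_0)$. Both symmetries therefore preserve $K$ and $k$.

\subsection{The determinant conic}
Let $S=\mathbb P^1\times\mathbb P^1$, with coordinates $(x,y)$. The \emph{conic} $\cD\subset S$ is the curve of
bidegree $(1,1)$ defined by
\[
\delta:=(1-x)(1-y)D=\Delta(1-x)(1-y)+d\,x(1-y)+a\,(1-x)y+xy .
\]
For $b\ne0$ it is the graph of a M\"obius transformation, and for $b=0$ it consists of the lines $X=-a$ and $Y=-d$. A
\emph{grid point} is a point with $x,y\in\{0,1,\infty\}$. The four finite grid points are not on $\cD$, since $\delta$
takes the values $\Delta,d,a,1$ there. Both symmetries preserve the grid and carry $\cD$ to the conic of the
transformed data; for reciprocity, $\delta^*(1-x,1-y)=\delta(x,y)/\Delta$.

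On the chart $U=\{x\ne1,\ y\ne1\}$ the functions $X,Y$ are affine coordinates. Every point of $S$ other than
$(0,1)$ and $(1,0)$ lies in $U$ or is moved into $U$ by reciprocity. In particular, \emph{when studying a point of
$\cD$ we may assume that it lies in $U$.}

\begin{corollary}\label{cor:reg}
Every $\ell_j$ is regular on $S\setminus\cD$.
\end{corollary}
\begin{proof}
Away from $(0,1)$ and $(1,0)$ this follows from \eqref{eq:ring} and Lemma~\ref{lem:sym}(b). A rational function on
a smooth surface has no isolated poles.
\end{proof}

\subsection{Reduction to one variable}
In the ring $R=\Q[X,Y,(d+Y)^{-1}]$ put
\[
\kappa=-\frac{mb}{d+Y},\qquad h=a+X+b\kappa=\frac D{d+Y},\qquad
\partial=X(1+X)\frac{\partial}{\partial X}+\kappa\,Y(1+Y)\frac{\partial}{\partial Y},\qquad h_n=\partial^{\,n-2}h .
\]
If $b\ne0$, then $d+Y\ne0$ on $\cD\cap U$, so the elements of $R$ are regular there and $h$ is a local equation of
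$\cD$.

Integrate \eqref{eq:I} over $\eta$ first. The critical value of $\eta$ solves $mb\xi+d\eta+u_2=\log(1-e^\eta)$, so
$\dd\eta/\dd\xi=\kappa$, and $\dd/\dd\xi$ acts on $R$ as $\partial$. The remaining integral over $\xi$ has a phase
with first derivative $a\xi+b\eta+u_1-\log(1-e^\xi)$. Its second derivative is $h$, and its $n$-th is $h_n$. Up to a
constant, the term $g_0$ of this integral is $B\xi+C\eta/m-\frac12\log\bigl((1-x)(1-y)(d+Y)\bigr)$, so
$\gamma:=\partial g_0$ lies in $R$. So do the $g_i$ with $i\ge1$. With $Z$ a standard Gaussian variable,
\begin{equation}\label{eq:one}
\sum_{j\ge1}\ell_j\varepsilon^j=\log\EE\exp\Bigl(-\sum_{n\ge3}\frac{h_n}{h^{n/2}}\frac{Z^n}{n!}\varepsilon^{n/2-1}
+\sum_{(i,n)\ne(0,0)}\frac{\partial^ng_i}{h^{n/2}}\frac{Z^n}{n!}\varepsilon^{i+n/2}\Bigr).
\end{equation}
Give the \emph{phase vertex} $V_n=h_nh^{-n/2}$ the weight $\frac n2-1$, and the \emph{amplitude vertex}
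$(\partial^ng_i)h^{-n/2}$ the weight $i+\frac n2$. Then $\ell_j$ is a polynomial in the vertices, homogeneous of
weight $j$. From $\EE Z^{2n}=(2n-1)!!$ we get
\begin{align}
24h^3\ell_1&=5h_3^2-3hh_4-12\gamma hh_3+12(\gamma^2+\partial\gamma)h^2+24g_1h^3,\label{eq:l1}\\
48\,\ell_2&=15V_3^4-25V_3^2V_4+4V_4^2+7V_3V_5-V_6+(\text{terms with an amplitude vertex}),\label{eq:l2}\\
\ell_3&=\tfrac{21}{640}V_5^2+(\text{other monomials}).\label{eq:l3}
\end{align}
To check \eqref{eq:l2}, drop the amplitude vertices. The expectation is then
$1+T_1\varepsilon+T_2\varepsilon^2+\cdots$ with
\[
T_1=\tfrac5{24}V_3^2-\tfrac18V_4,\qquad
T_2=\tfrac{385}{1152}V_3^4-\tfrac{35}{64}V_3^2V_4+\tfrac{35}{384}V_4^2+\tfrac7{48}V_3V_5-\tfrac1{48}V_6,
\]
and the second coefficient of its logarithm is $T_2-\frac12T_1^2$.

\section{The level curve of the first correction}\label{sec:first}
In this section we assume that $b\ne0$, or that $b=0$ and $a,d\ne1$.

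\begin{lemma}\label{lem:polar}
The polar divisor of $\ell_1$ is $3\cD$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:reg} and \eqref{eq:l1}, it is enough to see that $h_3=X(1+X)+\kappa^3Y(1+Y)/m$ does not vanish
identically on the conic. If $b=0$, then $h_3=a(a-1)\ne0$ on the line $X=-a$, and exchange handles the other line. If
$b\ne0$, then $\kappa$ is a coordinate on $\cD$, with $X=-a-b\kappa$ and $Y=-d-mb/\kappa$, and
\begin{equation}\label{eq:cubic}
h_3|_\cD=(a+b\kappa)(a-1+b\kappa)+\frac\kappa m(d\kappa+mb)\bigl((d-1)\kappa+mb\bigr).
\end{equation}
Were this cubic zero, its extreme coefficients would give $a=d=1$. It would then equal
$b\kappa\bigl(1+mb+(1+b)\kappa\bigr)$, so $b=mb=-1$ and $\Delta=0$, which is excluded.
\end{proof}

Let $\Gamma$ be the zero divisor of $\ell_1-\ell_1(P)$. It is defined over $k$, has bidegree $(3,3)$, and shares no
component with $\cD$; thus $\Gamma\cdot\cD=6$. Fix an irreducible component $\cC_0$ of $\Gamma$ over $\C$ that
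contains $P$, and let $\cC\subseteq\Gamma$ be the union of its conjugates over $k$. Poles on $\cC$ are always counted
on the normalization, with multiplicity. The $[K:k]$ conjugates of $P$ over $k$ are distinct points of
$\cC\setminus\cD$, and for $j\le3$ the function $\ell_j$ takes the same value at all of them. Hence, for $j=2,3$,
\begin{equation}\label{eq:principle}
\text{if $\ell_j$ is not constant on $\cC_0$, then}\quad[K:k]\le\#\{\text{poles of $\ell_j$ on $\cC$}\}.
\end{equation}

Now let $b\ne0$. Near a point $p\in\cD\cap U$, a local equation of $\Gamma$ is
\begin{equation}\label{eq:f}
f=5h_3^2-3hh_4-12\gamma hh_3+12(\gamma^2+\partial\gamma)h^2+24\bigl(g_1-\ell_1(P)\bigr)h^3 .
\end{equation}
So $\Gamma$ meets $\cD$ at $p$ with multiplicity $2\mu$, where $\mu\le3$ is the order of vanishing of
\eqref{eq:cubic} at $p$. On a branch of $\Gamma$ at $p$ we write $\ord$ for the valuation and $e=\ord h$ for the
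intersection number with $\cD$. The \emph{rate} of a vertex on the branch is its pole order divided by its weight. Thus
\begin{equation}\label{eq:rate}
\text{$V_n$ has rate }\ \frac{ne-2\ord h_n}{n-2},\qquad\text{and every amplitude vertex has rate at most $e$.}
\end{equation}

\begin{lemma}[pole count]\label{lem:count}
If $b\ne0$, then $\ell_j$ has at most $2j\,(\cC\cdot\cD)$ poles on $\cC$.
\end{lemma}
\begin{proof}
On a branch of $\cC$ at a point of $\cD$, the equation $f=0$ gives $2\ord h_3\ge e$. By \eqref{eq:rate} all rates
are then at most $2e$, so $\ord\ell_j\ge-2je$. The sum of the numbers $e$ over all these branches is $\cC\cdot\cD$.
\end{proof}

\section{The decoupled case \texorpdfstring{$b=0$}{b=0}}\label{sec:b0}
Here we follow \cite[Section~8]{HB}; a bound of $18$ for diagonal matrices also appears in \cite{HB3}.

\begin{proposition}\label{prop:b0}
If $b=0$, then $[K:k]\le18$.
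\end{proposition}
\begin{proof}
The integral \eqref{eq:I} is a product, so $\ell_j=\phi_j(x)+\chi_j(y)$ with rational functions over $\Q$. By
Corollary~\ref{cor:reg}, $\phi_j$ has no pole except at $X=-a$. If $a\ne1$, then $h_3=a(a-1)\ne0$ there, and
\eqref{eq:l1} and \eqref{eq:l2} show that $\phi_1\sim\frac5{24}V_3^2$ has a triple pole and that
$\phi_2\sim\frac5{16}V_3^4\sim\frac{36}5\phi_1^2$. By exchange, if $d\ne1$ then $\chi_1$ has a triple pole at $Y=-d$
and $\chi_2\sim\frac{36}5\chi_1^2$.

If $a=1$, then $x_0=\frac12$. Either $d=1$ and $K=\Q$, or $\chi_1$ has degree $3$ and $\chi_1(y_0)\in k$. So
$[K:k]\le3$, and likewise if $d=1$.

Let $a,d\ne1$. One of $x,y$ is nonconstant on $\cC_0$, so one of $\phi_1,\chi_1$ has a pole there. Their sum is
constant on $\cC$, so they have the same poles, and at each of these
$\ell_2\sim\frac{36}5(\phi_1^2+\chi_1^2)\sim\frac{72}5\phi_1^2$. Thus $\ell_2$ is not constant on $\cC_0$, and on
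$\cC$ it has twice as many poles as $\phi_1$. Since $x$ has degree at most $3$ on $\cC$, this number is at most $18$.
Apply \eqref{eq:principle}.
\end{proof}

\section{Branches along the determinant conic}\label{sec:local}
In this section and the next, $b\ne0$. Then $\kappa\ne0$, so $\partial$ vanishes at a point of $\cD\cap U$ exactly
when $X,Y\in\{0,-1\}$, that is, at a grid point.

\begin{proposition}[off the grid]\label{prop:off}
Let $p\in\Gamma\cap\cD$ not be a grid point, and suppose that $\ell_2$ is regular on some branch of $\Gamma$ at $p$.
Then $\ell_3$ has a pole on that branch. Moreover $\Gamma$ has another branch at $p$, with $e=3$, on which $\ell_2$
has a pole.
\end{proposition}
\begin{proof}
Assume $p\in U$. Since $\partial$ does not vanish at $p$, there is a holomorphic germ $s$ with $s(p)=0$ and
$\partial s=1$. As $\dd h\ne0$ and $\partial h=h_3=0$ at $p$, the pair $(s,h)$ is a local coordinate system. By the
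definition of $\mu\in\{1,2,3\}$ we have $h_3\equiv c_0s^\mu$ modulo $(s^{\mu+1},h)$, with $c_0\ne0$. Applying
$\partial$ repeatedly gives
\begin{equation}\label{eq:jets}
h_{3+i}\equiv c_0\,\mu^{\underline i}\,s^{\mu-i}\mod(s^{\mu-i+1},h)\qquad(0\le i\le\mu),
\end{equation}
where $\mu^{\underline i}=\mu(\mu-1)\cdots(\mu-i+1)$. Consider any branch of $\Gamma$ at $p$, and put
$\theta=e/(\mu+1)$.

\emph{First case: $\ord s\le\theta$.} Then $h=O(s^{\mu+1})$ on the branch, so
$h_{3+i}=(c_0\mu^{\underline i}+o(1))s^{\mu-i}$. This holds for $i>\mu$ as well, because $h_{3+i}$ is bounded. All
terms of \eqref{eq:f} after the first two are $O(s^{2\mu+1})$, so $f=0$ forces $3hh_4\sim5h_3^2$. Therefore
\[
h\sim\frac{5c_0}{3\mu}s^{\mu+1},\qquad \ord s=\theta,\qquad
\frac{V_{3+i}}{V_3^{\,i+1}}=\frac{h^ih_{3+i}}{h_3^{\,i+1}}\longrightarrow\mu^{\underline i}\Bigl(\frac5{3\mu}\Bigr)^i .
\]
The rate of $V_3$ is $(\mu+3)\theta>e$, so the terms of \eqref{eq:l2} with an amplitude vertex are $o(V_3^4)$. Hence
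\[
\frac{48\,\ell_2}{V_3^4}\longrightarrow-\frac{140}9+\frac{175}9\cdot\frac{\mu-1}\mu
-\frac{125}{27}\cdot\frac{(\mu-1)(\mu-2)}{\mu^2}.
\]
The limit is negative, because $(\mu-1)/\mu\le\frac23$. So $\ell_2$ has a pole.

\emph{Second case: $\ord s>\theta$.} By \eqref{eq:jets}, $h_{\mu+3}$ is a unit and $\ord h_{3+i}>(\mu-i)\theta$ for
$i<\mu$. For $i>\mu$ the same inequality is trivial. By \eqref{eq:rate}, $V_{\mu+3}$ has rate $(\mu+3)\theta>e$, and
every other vertex has a smaller rate. So if a pure power of $V_{\mu+3}$ occurs in $\ell_j$, it dominates all other
monomials and $\ell_j$ has a pole. Now $V_4$ occurs in $\ell_1$, $V_5^2$ in $\ell_3$, and $V_6$ in $\ell_2$.

On the given branch $\ell_1$ and $\ell_2$ are regular. It therefore belongs to the second case, $\mu=2$, and $\ell_3$
has a pole on it. For $\mu=2$, \eqref{eq:f} and \eqref{eq:jets} show that the lowest-order part of $f$ is
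$h(-6c_0s+c_1h)$ for some $c_1$. So $\Gamma$ has a node at $p$. One of its two smooth branches is transverse to
$\cD$. The other is tangent to $\cD$, so it has $\ord s=1$ and $e=2\mu-1=3$, and belongs to the first case.
\end{proof}

At a grid point $p\in\cD\cap U$, the linear part of $\partial$ is diagonal, with eigenvalues
\[
\alpha=1+2X(p)=\pm1,\qquad \alpha'=\kappa(p)\bigl(1+2Y(p)\bigr).
\]

\begin{lemma}[on the grid]\label{lem:on}
If $\alpha\ne\alpha'$, no branch of $\Gamma$ at $p$ is tangent to $\cD$. If $\alpha=\alpha'$, the lowest-order part
of $f$ at $p$ is a nonzero multiple of $(\dd h)^2$, so all branches are tangent to $\cD$.
\end{lemma}
\begin{proof}
The functions $h,h_3,h_4,\partial\gamma$ vanish at $p$, so $f$ vanishes to order at least two. At $p$ we have
\[
\dd h_{2+i}=\alpha^i\,\dd X+\alpha'^{\,i}\,\frac{\kappa^2}m\,\dd Y\qquad(i\ge0).
\]
If $\alpha\ne\alpha'$, then $\dd h$ and $\dd h_3$ are independent. The quadratic part of $f$ is congruent to
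$5(\dd h_3)^2$ modulo $\dd h$, so it is not divisible by $\dd h$. If $\alpha=\alpha'$, then $\dd h_3=\alpha\,\dd h$
and $\dd h_4=\dd h$, and the quadratic part is $2\bigl(6\gamma(p)^2-6\alpha\gamma(p)+1\bigr)(\dd h)^2$. This is
nonzero, because $\gamma(p)$ is rational and the roots of $6T^2\mp6T+1$ are not.
\end{proof}

\section{Components that meet the conic only on the grid}\label{sec:grid}
The arithmetic input is the following lemma, which combines Stewart's relation between the distances to three
collinear points with Descartes' rule of signs.

\begin{lemma}[three translates]\label{lem:three}
Let $L\subset\R$ be a number field, $z$ a real algebraic number, and $p_1,p_2,p_3\in L\setminus\{z\}$ distinct. If
the numbers $z-p_i$ generate a subgroup of rank at most one in $L(z)^\times/L^\times$, then $[L(z):L]\le6$.
\end{lemma}
\begin{proof}
For each $L$-embedding $\sigma:L(z)\to\C$, the map $w\mapsto\log|\sigma w/w|$ is a homomorphism
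$L(z)^\times/L^\times\to\R$. So there is a nonzero $\nu\in\R^3$, independent of $\sigma$, such that
\[
|\sigma z-p_i|^2=(z-p_i)^2\exp(\nu_is)\qquad(i=1,2,3)
\]
for some real $s=s(\sigma)$. These distances determine $\sigma z$ up to complex conjugation. For real $p$, the
function $|\sigma z-p|^2$ is a monic quadratic in $p$, so its second divided difference is $1$. With
$c_i=\prod_{j\ne i}(p_i-p_j)^{-1}\in L^\times$ this reads
\[
\sum_{i=1}^3c_i(z-p_i)^2\exp(\nu_is)-1=0 .
\]
By Descartes' rule (or Rolle's theorem), a real exponential sum with at most four terms has at most three real
zeros, unless it vanishes identically. In the first case there are at most six embeddings. In the second, each of the
exponents $0,\nu_1,\nu_2,\nu_3$ equals another one. Since $\nu\ne0$, exactly one $\nu_i$ is zero, and for that index
$c_i(z-p_i)^2=1$. Then $[L(z):L]\le2$.
\end{proof}

\begin{proposition}\label{prop:grid}
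If $\cC_0$ meets $\cD$ only at grid points, then $[K:k]\le18$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{No branch of \texorpdfstring{$\cC_0$}{C0} is tangent to the conic}
Let $(w,w')$ be the bidegree of $\cC_0$. In this case $w+w'=\cC_0\cdot\cD$ is the sum of the multiplicities of
$\cC_0$ at its points on $\cD$. The horizontal and vertical lines through a grid point do not contain $P$, so they
differ from $\cC_0$, and each multiplicity is at most $\min(w,w')$. Hence $\cD$ contains at least two grid points.
But $\cD$ contains no finite grid point and meets each of the lines $x=\infty$, $y=\infty$ once. So the points are
$(x_*,\infty)$ and $(\infty,y_*)$ with $x_*,y_*\in\{0,1\}$, and $\delta=c_0(x-x_*)(y-y_*)+c_1$ with $c_0\ne0$.

The divisor of $1/\delta$ is $\{x=\infty\}+\{y=\infty\}-\cD$. A branch that is not tangent to $\cD$ meets every curve
through its centre at least as often as it meets $\cD$. So $1/\delta$ has no pole on $\cC_0$, and is constant there.
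It follows that $\cC_0$ is the curve
\[
x_1y_1=\lambda,\qquad\text{where } x_1\in\{x,1-x\},\quad y_1\in\{y,1-y\},
\]
and evaluation at $P$ gives $\lambda\in K\cap(0,1)$. Distinct conjugates of $\lambda$ over $k$ give distinct
components of $\Gamma$ of bidegree $(1,1)$, so $L=k(\lambda)$ satisfies $[L:k]\le3$.

Put $z=x_1(P)$, so that $K=L(z)$. Since $a,d,\Delta\ne0$, the Nahm equations can be solved to express $1-x_1$ and
$1-y_1$ at $P$ as products of rational powers of $x_1$ and $y_1$. As $x_1y_1\in L$ at $P$, the numbers
\[
z,\qquad z-1,\qquad z-\lambda=z\,(1-y_1(P))
\]
generate a group of rank at most one modulo $L^\times$. Lemma~\ref{lem:three} gives $[K:L]\le6$, so $[K:k]\le18$.

\subsection{Some branch of \texorpdfstring{$\cC_0$}{C0} is tangent to the conic}
By the two symmetries we may assume that the point of tangency is $p=(\infty,\infty)$ or $p=(0,\infty)$, that is,
$(X,Y)=(-1,-1)$ or $(0,-1)$. By Lemma~\ref{lem:on}, $\alpha=\alpha'$, so $\kappa(p)=1$ or $\kappa(p)=-1$
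respectively. Recall that $X=-a-b\kappa$ and $Y=-d-mb/\kappa$ on $\cD$. In the first case $a+b=mb+d=1$, so
$P=(\frac12,\frac12)$ and $K=\Q$.

In the second case $b=a$ and $d=1+ma>1$. Put $t=xy$ and $t_0=x_0y_0$. Then
\begin{equation}\label{eq:res}
1-x_0=t_0^{\,a},\qquad x_0-t_0=t_0^{\,d},\qquad \delta=a(1-mt)+(d-a)x .
\end{equation}
In the local coordinates $(x,1/y)$ at $p$, the tangent line of $\cD$ is $1/y=mx$. So Lemma~\ref{lem:on} shows that
\begin{equation}\label{eq:limit}
t\to1/m\quad\text{on every branch of $\Gamma$ at $p$.}
\end{equation}

\emph{Suppose that $a\in\{1,\,d,\,d+1\}$.} By \eqref{eq:res}, $P$ satisfies $1-x=t$, $1-x=x-t$ or $1-x=t(x-t)$
respectively. So $P$ lies on the rational curve $E$, defined over $\Q$, that is parametrized by $y=t/x$ and
\[
x=1-t,\qquad x=\frac{1+t}2,\qquad\text{or}\qquad x=\frac{1+t^2}{1+t}.
\]
This curve has bidegree at most $(2,2)$ and passes through $p$ at $t=1$, $t=-1$ or $t=\sqrt{-1}$ respectively. By
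\eqref{eq:limit} it is not contained in $\Gamma$, except possibly when $a=m=1$. Hence $[K:k]\le E\cdot\Gamma\le12$.
If $a=m=1$, then \eqref{eq:res} gives $t_0^2+2t_0=1$ and $K=\Q(\sqrt2)$.

\emph{Suppose that $a\notin\{1,\,d,\,d+1\}$.} The conic meets $x=\infty$ at $y=(d-a)/(d-1)\notin\{0,1,\infty\}$, so
$p$ is its only grid point. The cubic \eqref{eq:cubic} equals $a(1+\kappa)^2(a-1+d\kappa)$, so $\mu=2$ at $p$.
Together with Lemma~\ref{lem:on} this gives, in the local coordinates $(x,h)$,
\[
f\equiv c_0x^4\mod(x^5,\,x^2h,\,h^2),\qquad c_0\ne0 .
\]
Therefore $e\le2\ord x$ on every branch of $\Gamma$ at $p$, and $\ord(1/y)=\ord x$ by \eqref{eq:limit}. The function
$x/\delta$ has divisor $\{x=0\}+\{y=\infty\}-\cD$, so it has no pole on $\cC_0$ and is constant there. By
\eqref{eq:res}, $\cC_0$ is the curve $xy=\lambda x+1/m$ for some $\lambda\in K$. As before $L=k(\lambda)$ satisfies
$[L:k]\le3$, and $K=L(x_0)$.

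The four numbers $1,\ t_0,\ t_0^{\,a},\ t_0^{\,d}$ are the values at $x_0$ of the polynomials
\[
1,\qquad \lambda x+\tfrac1m,\qquad 1-x,\qquad (1-\lambda)x-\tfrac1m
\]
over $L$. If no two of these polynomials are proportional, Lemma~\ref{lem:three} applies to the roots of the last
three and gives $[K:L]\le6$. Otherwise, since $0,1,a,d$ are distinct, a positive power of $t_0$ lies in $L$. Every
$L$-embedding of $K$ then preserves the absolute values of the positive numbers $t_0$, $1-x_0$, $x_0-t_0$. It also
preserves their sum, which is $1$, so by the equality case of the triangle inequality it fixes each of them, and
$K=L$. In both cases $[K:k]\le18$. This proves Proposition~\ref{prop:grid}.\qed

\section{The count: proof of Theorems~\ref{thm:main} and~\ref{thm:rel}}\label{sec:count}
\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By Proposition~\ref{prop:b0} we may assume $b\ne0$. If $\ell_2$ is not constant on $\cC_0$, then
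\eqref{eq:principle} and Lemma~\ref{lem:count} give
\[
[K:k]\le4\,(\cC\cdot\cD)\le4\,(\Gamma\cdot\cD)=24 .
\]
Suppose that $\ell_2$ is constant on $\cC_0$, and hence on $\cC$. If $\cC_0$ meets $\cD$ only at grid points,
Proposition~\ref{prop:grid} gives $[K:k]\le18$. Otherwise Proposition~\ref{prop:off} applies to a branch of $\cC_0$.
It shows that $\ell_3$ is not constant on $\cC_0$, and that $\Gamma$ has a branch with $e=3$ that does not lie on
$\cC$. So $\cC\cdot\cD\le6-3$, and \eqref{eq:principle} and Lemma~\ref{lem:count} give
$[K:k]\le6\,(\cC\cdot\cD)\le18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:mod}, $k=\Q$.
\end{proof}

\section*{Statements and declarations}
\paragraph{Use of AI tools.} This paper was written by Claude, an AI model made by Anthropic. No step depends on a
machine computation.

\end{document}
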